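\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\class}{\mathrm B}
\newcommand{\ner}{\mathrm N}
\newcommand{\seg}{\mathrm S}
\newcommand{\D}{\mathrm D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\br}{\boldsymbol r}
\newcommand{\gro}{\textstyle\int_\Delta}

\begin{document}
\title{Cones and the classifying space of a tricategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
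Cegarra and Heredia proved that the Grothendieck nerve, the Segal nerve and the Street geometric nerve of a tricategory have homotopy equivalent realizations. We give a short proof. The coherence theorem, put in the form of a span of strict functors, reduces the problem to Gray-categories. There, the cones over a geometric simplex form a 2-category on which the Gray-category acts. The bar construction of this action projects, with contractible fibres, onto both the geometric nerve and the Grothendieck nerve.
\end{abstract}
\maketitle

\section{Introduction and summary}

Classifying spaces are a standard means of producing spaces, and deloopings of spaces, from categorical data. A category has one nerve to realize, whereas a tricategory $\T$ has several. Cegarra and Heredia \cite{CH} studied three of them. The \emph{Grothendieck nerve} $\ner\T$ is a pseudo-simplicial bicategory of composable strings, and it defines the classifying space $\class\T$. The \emph{Segal nerve} $\seg\T$ is a simplicial bicategory suited to delooping. The \emph{geometric nerve} $\Delta\T$, due to Street \cite{St}, is a simplicial set whose simplices are drawn directly in $\T$. The main theorem of \cite{CH} is the following.
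\begin{quote}\em
For every tricategory $\T$, the spaces $\class\T$ and $|\Delta\T|$ are homotopy equivalent.
\end{quote}
The purpose of this paper is to give a simpler proof of it. We also reprove the companion equivalence $\class\T\simeq|\class\seg\T|$.

The theorem was known earlier for 2-categories \cite{BC}, for bicategories \cite{CCG1} and for braided monoidal categories \cite{CCG2}. Ara and Maltsiniotis \cite{AM} later proved its analogue for strict $n$-categories. The proofs in \cite{CH} and \cite{AM} follow the same plan: thicken the geometric nerve to a simplicial object of lax functors and transformations, and compare the thickening with each nerve in turn. For tricategories this takes a bicategory of lax functors $[p]\to\T$, a recursively defined homomorphism into it with a lax counit, and a simplicial homotopy specified case by case through pasting diagrams. We use none of these. Our first step is the following form of coherence.
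\begin{quote}\em
Every tricategory is joined to a Gray-category by a span of strict functors along which all cells can be lifted.
\end{quote}
Such functors preserve the homotopy type of each nerve for formal reasons, so it remains to treat a Gray-category $\G$. For an object $t$ and a geometric simplex $F$, we consider the 2-category $\K(t,F)$ of cones over $F$ with apex $t$. Then:
\begin{quote}\em
For fixed $F$, the 2-categories $\K(-,F)$ form a $\G$-module that is homotopy equivalent to a representable one. For fixed $t$, their nerves assemble into slices of $\Delta\G$, which are contractible.
\end{quote}
It follows that the bar construction on the cones is equivalent to $\Delta\G$ by the first assertion, and to $\ner\G$ by the second.

Several of the ideas come from elsewhere. Projecting one multisimplicial set in two directions is Quillen's device for proving Theorem A \cite{Q}, and the bar construction is the two-sided one of \cite{May}. Slices of Street nerves underlie the higher versions of Theorem A in \cite{BC,AM2}. A span of strict triequivalences to a Gray-category was obtained by Guthmann \cite{Gu} from formal composites; see also \cite{Ga}. We derive the span we need from the usual coherence theorem, by the pseudo-limit of an arrow familiar from \cite{BKP}.

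From \cite{CH} we take only definitions. Besides standard simplicial homotopy theory, we quote the coherence theorem of \cite{GPS} and three facts about bicategories, of the kind on which the proof in \cite{CH} also rests.

\subsection{The organization of the paper}
Section 2 recalls the nerves and the quoted facts on bicategories. Section 3 contains the reduction to Gray-categories, and Section 4 the study of cones. Section 5 proves the main theorem and then, separately, the comparison with the Segal nerve.

\subsection{Notations}\label{not}
All structures are small. In a tricategory, $\otimes$, $\circ$ and $\cdot$ denote composition along objects, 1-cells and 2-cells. In a $\cdot$-composite we omit the whiskering of the factors, which is determined by their sources and targets.

Tricategories $(\T,\ba,\bl,\br,\pi,\mu,\lambda,\rho)$ are those of \cite{GPS}, with the conventions of \cite{CH}. Thus the unit homomorphisms are normal, and $\br$ has a chosen adjoint inverse $\br^\bullet$, which at a unit is $\bl$ with its canonical adjunction. A \emph{strict functor} preserves all of this structure on the nose.

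For a homomorphism of bicategories $H:\A\to\B$, we write $\B{\downarrow}H$ for the following bicategory. Its objects are triples $(f,g,\phi)$, where $\phi:g\to Hf$. Its 1-cells $(f,g,\phi)\to(f',g',\phi')$ are the \emph{squares} $(\alpha,\beta,\Phi)$, where $\alpha:f\to f'$, $\beta:g\to g'$, and $\Phi:H\alpha\circ\phi\Rightarrow\phi'\circ\beta$ is invertible. Its 2-cells $(\alpha,\beta,\Phi)\Rightarrow(\alpha',\beta',\Phi')$ are the pairs $(\Gamma:\alpha\Rightarrow\alpha',\ \Gamma':\beta\Rightarrow\beta')$ that are \emph{compatible}, meaning that $\Phi'\cdot H\Gamma=\Gamma'\cdot\Phi$. Squares compose by pasting, and the projections to $\A$ and $\B$ are strict. We put $\B^\to=\B{\downarrow}1_\B$.

We use freely that a map of multisimplicial sets is a weak equivalence on diagonals if it is so whenever certain of the indices are fixed \cite[IV.1]{GJ}.

\section{The nerves of a tricategory}

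\subsection{Preliminaries on classifying spaces of bicategories}
Let $\class\B$ be the classifying space of a bicategory $\B$ \cite{CCG1}, and let $\D\B$ be its Duskin nerve. A $q$-simplex of $\D\B$ consists of objects $b^u$, 1-cells $b^{uv}:b^u\to b^v$ and 2-cells $b^{uvw}:b^{vw}\circ b^{uv}\Rightarrow b^{uw}$, for $0\le u<v<w\le q$, such that
\begin{equation}\label{dus}
b^{uwx}\cdot b^{uvw}=b^{uvx}\cdot b^{vwx}\qquad(u<v<w<x).
\end{equation}
Up to reversing the order of the vertices, this is the unitary geometric nerve of \cite{CCG1}. The construction $\D$ is functorial on normal homomorphisms and preserves products.

For a pseudo-simplicial bicategory $\F$, let $\gro\F$ be its Grothendieck construction \cite[\S3]{CCG2}. We shall need the following results.

\begin{fact}[{\cite[\S\S6, 7]{CCG1}}]\label{f1}
A biequivalence induces a homotopy equivalence of classifying spaces. Two normal homomorphisms $\A\to\B$ related by a lax or oplax transformation induce homotopic maps $|\D\A|\to|\D\B|$.
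\end{fact}

\begin{fact}[{\cite[Theorem 5.7]{CCG2}}]\label{f2}
If a pseudo-simplicial homomorphism $\F\to\F'$ induces homotopy equivalences $\class\F_p\simeq\class\F'_p$ for all $p$, then it induces a homotopy equivalence $\class\gro\F\simeq\class\gro\F'$.
\end{fact}

\begin{fact}[{\cite[\S\S6, 7]{CCG1}, \cite[\S5]{CCG2}}]\label{f3}
If $\F$ is a strictly simplicial bicategory, then $\class\gro\F\simeq|\class\F|$. If its face and degeneracy homomorphisms are normal, then also $\class\gro\F\simeq|\diag\D\F|$.
\end{fact}

\subsection{The Grothendieck nerve and the geometric nerve}\label{nerves}
The Grothendieck nerve of a tricategory $\T$ \cite[\S3.1]{CH} has
\[
\ner_p\T=\bigsqcup_{t_0,\dots,t_p}\T(t_1,t_0)\times\dots\times\T(t_p,t_{p-1}).
\]
Its simplicial operators delete outer entries, tensor consecutive entries and insert units. The simplicial identities hold up to rebracketing equivalences built from $\ba,\bl,\br$ and their inverses, and these are related by modifications built from the constraint 3-cells. All we need to know about these cells is that they are given by formulas that do not depend on $\T$. The \emph{classifying space} of $\T$ is $\class\T=\class\gro\ner\T$.

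A $p$-simplex $F$ of the geometric nerve $\Delta\T$ \cite[\S5.1]{CH} consists of objects $F_i$ and cells
\begin{gather*}
F_{ij}:F_j\to F_i,\qquad F_{ijk}:F_{ij}\otimes F_{jk}\Rightarrow F_{ik},\\
F_{ijkl}:F_{ikl}\circ(F_{ijk}\otimes1)\Rrightarrow F_{ijl}\circ(1\otimes F_{jkl})\circ\ba,
\end{gather*}
for $0\le i<j<k<l\le p$. For each $i<j<k<l<m$ these satisfy one equation between 3-cells, the \emph{simplex equation}, called (CR1) in \cite{CH}. We need its explicit form only in a Gray-category, where it is \eqref{simp} below. The simplicial operators act by reindexing, a cell with a repeated index being a unit or the appropriate unit constraint.

\subsection{Gray-categories}\label{gray}
A Gray-category $\G$ has hom 2-categories and strictly associative and unital whiskering 2-functors, which we write by juxtaposition. For $\alpha:f\Rightarrow f'$ and $\beta:g\Rightarrow g'$ with $fg$ defined, it has an invertible 3-cell
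\[
\Sigma_{\alpha,\beta}:f'\beta\circ\alpha g\Rrightarrow\alpha g'\circ f\beta .
\]
The axioms are:
\begin{itemize}
\item[(G1)] $\Sigma_{\alpha,\beta}$ is natural in $\alpha$ and in $\beta$ with respect to 3-cells;
\item[(G2)] $\Sigma_{\alpha'\circ\alpha,\beta}=\Sigma_{\alpha,\beta}\cdot\Sigma_{\alpha',\beta}$, \ $\Sigma_{\alpha,\beta'\circ\beta}=\Sigma_{\alpha,\beta'}\cdot\Sigma_{\alpha,\beta}$, \ and $\Sigma_{1,\beta}$, $\Sigma_{\alpha,1}$ are identities;
\item[(G3)] $h\Sigma_{\alpha,\beta}=\Sigma_{h\alpha,\beta}$, \ $\Sigma_{\alpha h,\beta}=\Sigma_{\alpha,h\beta}$, \ $\Sigma_{\alpha,\beta}h=\Sigma_{\alpha,\beta h}$.
\end{itemize}
By (G1) and (G2), the whiskerings and $\Sigma$ make up a normal homomorphism $\otimes$ of two variables, called a cubical functor. By (G3), it is strictly associative. In this way $\G$ is a tricategory in which $\ba,\bl,\br,\pi,\mu,\lambda,\rho$ are identities \cite[\S4]{GPS}.

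Consequently $\ner\G$ is a strictly simplicial bicategory with normal structure homomorphisms. In $\Delta\G$, the cells with a repeated index are identities, and the simplex equation reads
\begin{equation}\label{simp}
F_{jklm}\cdot F_{ijlm}\cdot F_{ijkl}=F_{ijkm}\cdot\Sigma_{F_{ijk},F_{klm}}\cdot F_{iklm}.
\end{equation}
It holds trivially when two indices coincide.

\section{Reduction to Gray-categories}

\subsection{Coherence by strict functors}

\begin{definition}
A strict functor of tricategories is a \emph{trivial fibration} if it is the identity on objects, surjective on the 1-cells between given objects, surjective on the 2-cells between given parallel 1-cells, and bijective on the 3-cells between given parallel 2-cells.
\end{definition}

In particular, a trivial fibration is a biequivalence on each hom-bicategory.

\begin{fact}[{\cite[Theorem 8.1]{GPS}}]\label{coh}
For every tricategory $\T$ there are a Gray-category $\G$ and a trihomomorphism $\T\to\G$ that is a biequivalence on each hom-bicategory.
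\end{fact}

\begin{theorem}[cf.\ \cite{Gu}]\label{span}
For every tricategory $\T$ there are a tricategory $\M$, a Gray-category $\G$, and trivial fibrations $\T\xleftarrow{P}\M\xrightarrow{Q}\G$.
\end{theorem}

\begin{proof}
Let $H=(H,\chi,\iota,\omega,\gamma,\delta):\T\to\G$ be as in Fact \ref{coh}. Replacing $\G$ by the Gray-category with the objects of $\T$ and homs $\G(Hx,Hy)$, we may assume that $H$ is the identity on objects. We give $\M$ these same objects.

\smallskip
$\bullet$ \emph{The hom-bicategories.} Let $\M(x,y)\subseteq\G(x,y){\downarrow}H$ be the full sub-bicategory of those $(f,g,\phi)$ in which $\phi$ is an equivalence. Let $P$ and $Q$ be the projections to $\T(x,y)$ and $\G(x,y)$.

Since $H$ is locally a biequivalence, each of $f$ and $g$ can be completed to an object $(f,g,\phi)$. Since moreover $\phi$ and $\phi'$ are equivalences, each of $\alpha$ and $\beta$ can be completed to a square $(\alpha,\beta,\Phi)$, and each of $\Gamma$ and $\Gamma'$ can be completed uniquely to a compatible pair. These are the lifting properties required of $P$ and $Q$.

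\smallskip
$\bullet$ \emph{Composition and the constraints $\ba,\bl,\br$.} By the definition of $\M(x,y)$, a homomorphism into it is a triple $(U,V,\phi)$, where $U$ and $V$ are homomorphisms and $\phi:V\Rightarrow HU$ is a pseudo-natural equivalence. Likewise, a pseudo-transformation between two such is a triple $(\alpha,\beta,\Phi)$, where $\alpha$ and $\beta$ are pseudo-transformations and $\Phi$ is an invertible modification. Hence
\[
(f,g,\phi)\otimes(f',g',\phi')=\bigl(f\otimes f',\,gg',\,\chi\circ(\phi\otimes\phi')\bigr),\qquad 1_t=(1_t,1_t,\iota)
\]
define composition homomorphisms and normal unit homomorphisms. For the same reason, $(\ba,1,\bar\omega)$, $(\bl,1,\bar\gamma)$ and $(\br,1,\bar\delta)$ are pseudo-natural equivalences, where
\begin{align*}
\bar\omega:\ &H\ba\circ\chi\circ\bigl((\chi\circ(\phi\otimes\phi'))\otimes\phi''\bigr)\cong H\ba\circ\chi\circ(\chi\otimes1)\circ(\phi\otimes\phi'\otimes\phi'')\\
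&\qquad\overset{\omega}{\cong}\chi\circ(1\otimes\chi)\circ(\phi\otimes\phi'\otimes\phi'')\cong\chi\circ\bigl(\phi\otimes(\chi\circ(\phi'\otimes\phi''))\bigr),\\
\bar\gamma:\ &H\bl\circ\chi\circ(\iota\otimes\phi)\cong H\bl\circ\chi\circ(\iota\otimes1)\circ\phi\overset{\gamma}{\cong}\phi,\\
\bar\delta:\ &H\br\circ\phi\overset{\delta}{\cong}\chi\circ(1\otimes\iota)\circ\phi\cong\chi\circ(\phi\otimes\iota).
\end{align*}
The unlabelled isomorphisms are constraints of $\otimes$ in $\G$. We take these three triples as the $\ba,\bl,\br$ of $\M$. Both projections preserve strictly everything defined so far.

\smallskip
$\bullet$ \emph{The modifications and the axioms.} Define $\pi,\mu,\lambda,\rho$ in $\M$ as the unique lifts along $P$ of those of $\T$. As $P$ is faithful on 3-cells, they are modifications and satisfy the tricategory axioms. We must show that $Q$ sends them to identities.

The modifications $Q\pi$ and $Q\mu$ are determined by their components at objects of the form $(f,Hf,1)$, because every object of $\M(x,y)$ is equivalent to one of these. At such objects, consider the two sides of the pentagon. The third component of one is pasted from $\omega\otimes1$, $\omega$, $1\otimes\omega$ and naturality cells of $\chi$. That of the other is pasted from two copies of $\omega$ and $\Sigma_{\chi,\chi}$. The pair $(\pi,1)$ is compatible when these two pastings agree by way of $H\pi$, and this is the trihomomorphism axiom (HTA1) of \cite[Definition 3.1]{GPS}. In the same way, the compatibility of $(\mu,1)$, which relates $\delta\otimes1$, $\omega$ and $1\otimes\gamma$ by way of $H\mu$, is the axiom (HTA2). So $Q\pi$ and $Q\mu$ are identities.

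Now apply $Q$ to the left and right normalization axioms of $\M$. Every cell in them becomes an identity, except possibly $1_m\otimes\lambda$ and $\rho\otimes1_m$, where $m$ is an arbitrary 1-cell of $\M$. Taking $m$ to be a unit shows that $Q\lambda$ and $Q\rho$ are identities as well.

Finally, let $\br^\bullet$ in $\M$ be $\bl$ at the units, and elsewhere the square with sides $\br^\bullet$ and $1$ that is the mate of $\bar\delta$. Both projections preserve this choice and its adjunction.
\end{proof}

\subsection{Invariance of the nerves}

\begin{lemma}\label{inv}
A trivial fibration $P:\M\to\T$ induces homotopy equivalences $\class\M\simeq\class\T$ and $|\Delta\M|\simeq|\Delta\T|$.
\end{lemma}

\begin{proof}
Being strict, $P$ commutes with all the formulas that define the two nerves. It therefore induces a pseudo-simplicial homomorphism $\ner\M\to\ner\T$ and a simplicial map $\Delta\M\to\Delta\T$.

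The first is a biequivalence in each degree, so Facts \ref{f1} and \ref{f2} apply. The second has the right lifting property with respect to every $\partial\Delta[n]\subset\Delta[n]$. For $n\le3$ this asks us to lift one $n$-cell with prescribed boundary. For $n=4$ it asks that $P$ reflect the simplex equation. For $n\ge5$ there is nothing to do. So the map is a trivial Kan fibration.
\end{proof}

\begin{remark}
Theorem \ref{span} also yields the equations that make the nerves well defined, namely the coherence axioms for $\ner\T$ and the simplex equations with a repeated index. Lift the cells occurring in such an equation along $P$. The two sides then have the same image under $Q$, since the equation is trivial in a Gray-category. So they are equal in $\M$, and hence in $\T$.
\end{remark}

\section{Cones over a geometric simplex}

In this section $\G$ is a Gray-category and $F$ is a $p$-simplex of $\Delta\G$. The indices satisfy $0\le i\le j\le k\le l\le p$, and all data with a repeated index are identities.

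\subsection{The 2-category of cones}
For an object $t$ of $\G$, we define a 2-category $\K(t,F)$.

An object, or \emph{cone}, $g$ consists of cells
\[
g_i:t\to F_i,\qquad g_{ij}:F_{ij}g_j\Rightarrow g_i,\qquad g_{ijk}:g_{ik}\circ F_{ijk}g_k\Rrightarrow g_{ij}\circ F_{ij}g_{jk},
\]
such that
\begin{equation}\tag{C0}
g_{jkl}\cdot g_{ijl}\cdot F_{ijkl}=g_{ijk}\cdot\Sigma_{F_{ijk},g_{kl}}\cdot g_{ikl}.
\end{equation}
A 1-cell $\theta:g\to g'$ consists of cells $\theta_i:g_i\Rightarrow g'_i$ and $\theta_{ij}:\theta_i\circ g_{ij}\Rrightarrow g'_{ij}\circ F_{ij}\theta_j$, such that
\begin{equation}\tag{C1}
\theta_{jk}\cdot\theta_{ij}\cdot g_{ijk}=g'_{ijk}\cdot\Sigma_{F_{ijk},\theta_k}\cdot\theta_{ik}.
\end{equation}
A 2-cell $\Gamma$ from $\theta$ to $\eta$ consists of cells $\Gamma_i:\theta_i\Rrightarrow\eta_i$, such that
\begin{equation}\tag{C2}
\Gamma_j\cdot\theta_{ij}=\eta_{ij}\cdot\Gamma_i .
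\end{equation}
The 2-cells compose componentwise. For $\theta:g\to g'$ and $\theta':g'\to g''$ we put
\[
(\theta'\circ\theta)_i=\theta'_i\circ\theta_i,\qquad(\theta'\circ\theta)_{ij}=\theta'_{ij}\cdot\theta_{ij}.
\]
This composite satisfies (C1), because
\begin{align*}
\theta'_{jk}\cdot\theta_{jk}\cdot\theta'_{ij}\cdot\theta_{ij}\cdot g_{ijk}
&=\theta'_{jk}\cdot\theta'_{ij}\cdot\theta_{jk}\cdot\theta_{ij}\cdot g_{ijk}\\
&=g''_{ijk}\cdot\Sigma_{F_{ijk},\theta'_k}\cdot\theta'_{ik}\cdot\Sigma_{F_{ijk},\theta_k}\cdot\theta_{ik}\\
&=g''_{ijk}\cdot\Sigma_{F_{ijk},\theta'_k\circ\theta_k}\cdot\theta'_{ik}\cdot\theta_{ik}.
\end{align*}
Here we used the interchange law in $\G(t,F_i)$, then (C1) twice, and then interchange and (G2). The 2-category axioms are inherited from the $\G(t,F_i)$.

Reindexing along a map $a$ of $\Delta$ gives a 2-functor $\K(t,F)\to\K(t,a^*F)$. If $F$ is a vertex $x$, then $\K(t,x)=\G(t,x)$.

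\begin{lemma}\label{slice}
The $q$-simplices of $\D\K(t,F)$ correspond bijectively, and naturally in $[q]$ and $F$, to the $(p+1+q)$-simplices of $\Delta\G$ whose first $p$-face is $F$ and whose last $q$-face is totally degenerate at $t$.
\end{lemma}

\begin{proof}
Let $E$ be such a simplex, and use $u,v,w,x$ for its last $q+1$ vertices. The cells of $E$ that are not prescribed are
\begin{gather*}
g^u_i=E_{iu},\qquad g^u_{ij}=E_{iju},\qquad g^u_{ijk}=E_{ijku},\\
\theta^{uv}_i=E_{iuv},\qquad\theta^{uv}_{ij}=E_{ijuv},\qquad\Gamma^{uvw}_i=E_{iuvw}.
\end{gather*}
Equation \eqref{simp} at $(i,j,k,l,u)$ is (C0) for $g^u$. At $(i,j,k,u,v)$ it is (C1) for $\theta^{uv}:g^u\to g^v$. At $(i,j,u,v,w)$ it is (C2) for $\Gamma^{uvw}$, as a 2-cell from $\theta^{vw}\circ\theta^{uv}$ to $\theta^{uw}$. At $(i,u,v,w,x)$ it is \eqref{dus}.
\end{proof}

\subsection{The action on cones}

\begin{lemma}\label{act}
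There are normal homomorphisms $\K(t,F)\times\G(s,t)\to\K(s,F)$ that form a strictly associative and unital action and commute with reindexing. When $F$ is a vertex, this action is the composition of $\G$.
\end{lemma}

\begin{proof}
As in \S\ref{gray}, it suffices to give whiskerings and cells $\Sigma$ that satisfy (G1)--(G3).

For $h:s\to t$, whiskering every component with $h$ is a 2-functor $\K(t,F)\to\K(s,F)$, by (G3). For a cone $g$, a 2-cell $\kappa:h\Rightarrow h'$ and a 3-cell $\Lambda$, put
\[
(g\kappa)_i=g_i\kappa,\qquad(g\kappa)_{ij}=\Sigma_{g_{ij},\kappa},\qquad(g\Lambda)_i=g_i\Lambda .
\]
By (G2) and (G3), condition (C1) for $g\kappa:gh\to gh'$ reads
\[
\Sigma_{g_{ij}\circ F_{ij}g_{jk},\,\kappa}\cdot g_{ijk}h=g_{ijk}h'\cdot\Sigma_{g_{ik}\circ F_{ijk}g_k,\,\kappa},
\]
which is (G1) for the 3-cell $g_{ijk}$. Condition (C2) for $g\Lambda$ is (G1) for $\Lambda$. By (G2), we obtain a 2-functor $\G(s,t)\to\K(s,F)$.

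For $\theta:g\to g'$, define $\Sigma_{\theta,\kappa}$, from $g'\kappa\circ\theta h$ to $\theta h'\circ g\kappa$, by the components $\Sigma_{\theta_i,\kappa}$. Its condition (C2) reads
\[
\Sigma_{g'_{ij}\circ F_{ij}\theta_j,\,\kappa}\cdot\theta_{ij}h=\theta_{ij}h'\cdot\Sigma_{\theta_i\circ g_{ij},\,\kappa},
\]
which is (G1) for the 3-cell $\theta_{ij}$.

The associativity of these whiskerings and the axioms (G1)--(G3) can be checked on components, where they are axioms of $\G$. The remaining assertions are visible from the formulas.
\end{proof}

\begin{lemma}\label{ret}
The restriction $R:\K(t,F)\to\G(t,F_p)$ to the last vertex induces a weak equivalence on Duskin nerves.
\end{lemma}

\begin{proof}
The cells $F_{ip}$, $F_{ijp}$, $F_{ijkp}$ form a cone $\tau$ with apex $F_p$. By Lemma \ref{act}, $Lh=\tau h$ defines a 2-functor $L:\G(t,F_p)\to\K(t,F)$, and $RL=1$. By Fact \ref{f1}, it is enough to give an oplax transformation $\varepsilon:LR\Rightarrow1$. We define
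\begin{align*}
&\varepsilon_g:\tau g_p\to g, &&(\varepsilon_g)_i=g_{ip},\quad(\varepsilon_g)_{ij}=g_{ijp},\\
&\varepsilon_\theta:\theta\circ\varepsilon_g\Rightarrow\varepsilon_{g'}\circ\tau\theta_p, &&(\varepsilon_\theta)_i=\theta_{ip}.
\end{align*}
Each condition to be checked is one of the defining conditions with its last index equal to $p$. Namely, (C1) for $\varepsilon_g$ is (C0) for $g$ with $l=p$. Next, (C2) for $\varepsilon_\theta$ is (C1) for $\theta$ with $k=p$. The naturality of $\varepsilon_\theta$ with respect to a 2-cell $\Gamma$ is (C2) for $\Gamma$ with $j=p$. Lastly, $\varepsilon$ respects identities and composites because $(\theta'\circ\theta)_{ip}=\theta'_{ip}\cdot\theta_{ip}$.
\end{proof}

\section{The comparison theorems}

\subsection{The geometric nerve}

\begin{theorem}[{\cite[Theorem 5.3.1]{CH}}]\label{main}
For every tricategory $\T$, the spaces $\class\T$ and $|\Delta\T|$ are homotopy equivalent.
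\end{theorem}

\begin{proof}
By Theorem \ref{span} and Lemma \ref{inv}, we may assume that $\T$ is a Gray-category $\G$. Put
\[
X=\Delta\G,\qquad C(s,t)=\D\G(s,t),\qquad K(t,F)=\D\K(t,F).
\]
Since $\D$ preserves products and is functorial on normal homomorphisms, $C$ is a category enriched in simplicial sets. By Lemma \ref{act}, it acts on the right on $K(-,F)$, naturally in $F$. Consider
\begin{align*}
Y_{n,q}&=\bigsqcup_{t_0,\dots,t_n}C(t_1,t_0)_q\times\dots\times C(t_n,t_{n-1})_q,\\
Z_{p,n,q}&=\bigsqcup_{F\in X_p}\ \bigsqcup_{t_0,\dots,t_n}K(t_0,F)_q\times C(t_1,t_0)_q\times\dots\times C(t_n,t_{n-1})_q .
\end{align*}
The bisimplicial set $Y$ is $\D\ner\G$, so $\class\G\simeq|\diag Y|$ by Fact \ref{f3}. The set $Z$ is trisimplicial: in $p$ by reindexing, and in $n$ as a bar construction, with $d_0$ given by the action. Forgetting data gives projections
\[
X\longleftarrow\diag Z\longrightarrow\diag Y,
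\]
and we show that both are weak equivalences.

\smallskip
$\bullet$ \emph{The projection to $Y$.} Fix $n$ and $q$. By Lemma \ref{slice}, the fibre of $Z_{\bullet,n,q}$ over an element of $Y_{n,q}$ is the simplicial set
\[
[p]\longmapsto\{E\in X_{p+1+q}\mid\text{the last $q$-face of $E$ is totally degenerate at }t_0\}.
\]
The operators $E\mapsto s_{p+1}E$ are an extra degeneracy for its augmentation to a point. Hence it is contractible.

\smallskip
$\bullet$ \emph{The projection to $X$.} Fix $p$. The fibre over $F\in X_p$ is the bar construction on the module $K(-,F)$. The restriction $R$ commutes with the action, so it maps this fibre to the bar construction on $C(-,F_p)$. By Lemma \ref{ret}, this map is a weak equivalence for each $n$. For each $q$, its target is the nerve of the slice category $C_q/F_p$, where $C_q$ is the category of $q$-simplices of $C$. That slice has a terminal object. Hence the fibre is contractible.
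\end{proof}

\subsection{The Segal nerve}
We recall the simplicial bicategory $\seg\T$ from \cite[\S\S2.3, 2.4, 4.5]{CH}, in the language of \S\ref{not}. A homomorphism of bicategories carries squares to squares, and its constraints form compatible pairs. In particular, squares in the hom-bicategories of $\T$ can be tensored.

An object of $\seg_p\T$ is a $p$-simplex $F$ of $\Delta\T$ in which the $F_{ijk}$ are equivalences and the $F_{ijkl}$ are invertible. A 1-cell $\Phi:F\to F'$, between simplices with the same vertices, consists of 2-cells $\Phi_{ij}:F_{ij}\Rightarrow F'_{ij}$ and invertible 3-cells
\[
\Phi_{ijk}:F'_{ijk}\circ(\Phi_{ij}\otimes\Phi_{jk})\Rrightarrow\Phi_{ik}\circ F_{ijk}.
\]
Writing $\langle ijk\rangle$ for the square $(F'_{ijk},F_{ijk},\Phi_{ijk})$ in $\T(F_k,F_i)^\to$, one requires:
\begin{itemize}
\item[(S1)] $(F'_{ijkl},F_{ijkl})$ is a compatible pair from $\langle ikl\rangle\circ(\langle ijk\rangle\otimes1)$ to $\langle ijl\rangle\circ(1\otimes\langle jkl\rangle)\circ\ba$.
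\end{itemize}
A 2-cell from $\Phi$ to $\Psi$ consists of 3-cells $\Gamma_{ij}:\Phi_{ij}\Rrightarrow\Psi_{ij}$ such that:
\begin{itemize}
\item[(S2)] $\Gamma_{ik}\cdot\Phi_{ijk}=\Psi_{ijk}\cdot(\Gamma_{ij}\otimes\Gamma_{jk})$.
\end{itemize}
Composition is by pasting, and the simplicial operators act by reindexing.

\begin{lemma}\label{seg}
For a Gray-category $\G$, the restriction $W:\seg_p\G\to\ner_p\G$ to the edges $(i,i+1)$ is an equivalence on each hom-category.
\end{lemma}

\begin{proof}
This is clear for $p\le1$. Let $p\ge2$ and $n=p-1$. By induction, it suffices to extend 1-cells, and to extend 2-cells uniquely, when they are given on the face $\{0,\dots,n\}$ and on the edge $(n,p)$. We use throughout that whiskering with an equivalence is fully faithful.

\smallskip
$\bullet$ \emph{Extending $1$-cells.} For $i<n$, choose $\Phi_{ip}$ and $\Phi_{inp}$, which is possible because $F_{inp}$ is an equivalence. For $i<j<n$, the cell $\Phi_{ijp}$ occurs once in (S1) at $(i,j,n,p)$, whiskered with the equivalence $F_{ij}F_{jnp}$, and all other cells there are invertible. So this condition defines $\Phi_{ijp}$.

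It remains to prove (S1) at $(i,j,k,p)$ for $k<n$. Take \eqref{simp} at $(i,j,k,n,p)$ for both $F'$ and $F$. It expresses the pair $(F'_{ijkp},F_{ijkp})$, whiskered with the square $1\otimes1\otimes\langle knp\rangle$, as a composite of whiskered pairs and their inverses. These pairs are those at $ijkn$, $ijnp$, $iknp$, $jknp$ and a pair of cells $\Sigma$, all of which are compatible. So the whiskered pair is compatible. The sides of the whiskering square are equivalences, so the pair itself is compatible.

\smallskip
$\bullet$ \emph{Extending $2$-cells.} For $i<n$, condition (S2) at $(i,n,p)$ has a unique solution $\Gamma_{ip}$. Let $i<j<n$, and consider the equation
\[
\Gamma_{ip}\cdot V_\Phi=V_\Psi\cdot(\Gamma_{ij}\otimes\Gamma_{jn}\otimes\Gamma_{np}),
\]
where $V_\Phi$ and $V_\Psi$ are the 3-cells of a composite square $V$, formed from $\Phi$ and from $\Psi$. For $V=\langle inp\rangle\circ(\langle ijn\rangle\otimes1)$ it holds by (S2) at $(i,j,n)$ and $(i,n,p)$. By (S1) at $(i,j,n,p)$, for both $\Phi$ and $\Psi$, it then holds for $V=\langle ijp\rangle\circ(1\otimes\langle jnp\rangle)$. Using (S2) at $(j,n,p)$ and cancelling $1\otimes\langle jnp\rangle$, we obtain (S2) at $(i,j,p)$.
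\end{proof}

\begin{theorem}[{\cite[Theorem 4.5.4]{CH}}]
For every tricategory $\T$, the spaces $\class\T$ and $|\class\seg\T|$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Take the span of Theorem \ref{span}. Lifting cells one dimension at a time shows that $\seg_pP$ and $\seg_pQ$ are surjective on objects, surjective on the 1-cells between given objects, and bijective on the 2-cells between given 1-cells. So they are biequivalences.

Define $J:\ner_p\G\to\seg_p\G$ on cells of every dimension by
\[
J(x_1,\dots,x_p)_{ij}=x_{i+1}\otimes\dots\otimes x_j,
\]
with identities as the components that have three or four indices. Since $\otimes$ is strictly associative, the constraints of the iterated tensor products satisfy (S2). They make $J$ a homomorphism, which commutes strictly with the simplicial operators. We have $WJ=1$, so $W$ is surjective on objects. By Lemma \ref{seg}, $W$ is a biequivalence, and hence so is $J$.

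Lemma \ref{inv} and Facts \ref{f1}--\ref{f3} now give
\[
\class\T\simeq\class\gro\ner\G\simeq\class\gro\seg\G\simeq\class\gro\seg\M\simeq\class\gro\seg\T\simeq|\class\seg\T|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D. Ara and G. Maltsiniotis, \emph{Comparaison des nerfs $n$-cat\'egoriques}, arXiv:2010.00266.

\bibitem{AM2} D. Ara and G. Maltsiniotis, \emph{Un th\'eor\`eme A de Quillen pour les $\infty$-cat\'egories strictes I: la preuve simpliciale}, arXiv:1703.04689.

\bibitem{BKP} R. Blackwell, G. M. Kelly and A. J. Power, \emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989), 1--41.

\bibitem{BC} M. Bullejos and A. M. Cegarra, \emph{On the geometry of 2-categories and their classifying spaces}, K-Theory 29 (2003), 211--229.

\bibitem{CCG1} P. Carrasco, A. M. Cegarra and A. R. Garz\'on, \emph{Nerves and classifying spaces for bicategories}, Algebr. Geom. Topol. 10 (2010), 219--274.

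\bibitem{CCG2} P. Carrasco, A. M. Cegarra and A. R. Garz\'on, \emph{Classifying spaces for braided monoidal categories and lax diagrams of bicategories}, Adv. Math. 226 (2011), 419--483.

\bibitem{CH} A. M. Cegarra and B. A. Heredia, \emph{Geometric realizations of tricategories}, arXiv:1203.3664 (March 2012; we follow the numbering of this version). Published as \emph{Comparing geometric realizations of tricategories}, Algebr. Geom. Topol. 14 (2014), 1997--2064.

\bibitem{Ga} R. Garner, \emph{Homomorphisms of higher categories}, Adv. Math. 224 (2010), 2269--2311.

\bibitem{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem{GPS} R. Gordon, A. J. Power and R. Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995), no. 558.

\bibitem{Gu} P. Guthmann, \emph{The tricategory of formal composites and its strictification}, Master's thesis, Erlangen, 2018, arXiv:1903.05777.

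\bibitem{May} J. P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. 1 (1975), no. 155.

\bibitem{Q} D. Quillen, \emph{Higher algebraic K-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{St} R. Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra 49 (1987), 283--335.

\end{thebibliography}
\end{document}
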